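\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=33mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modules}{mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rej}{rej}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
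\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\summ}[1]{\mathsf{S}_{\mathrm{s}}(#1)}
\newcommand{\sumt}[1]{\mathsf{S}_{\tau}(#1)}
\newcommand{\exch}[1]{\mathsf{E}(#1)}
\newcommand{\bricks}[1]{\mathsf{B}(#1)}
\newcommand{\addf}[1]{\mathsf{A}(#1)}
\newcommand{\ssf}[2]{\mathsf{SSF}_{#1}(#2)}
\newcommand{\stf}[2]{\mathsf{SF}_{#1}(#2)}
\newcommand{\dleq}{\leqslant_{\mathsf{D}}}
\newcommand{\sleq}{\leqslant_{\mathsf{S}}}
\newcommand{\hleq}{\leqslant_{\mathsf{HN}}}

\title[Equivalence of maximal green sequences]{A short route to the equivalence of\\maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorsky and Williams that six equivalence relations on the maximal green sequences of a finite-dimensional algebra coincide. The proof is one cycle of implications. Its new ingredients are a formula for semistable factors in terms of exchange pairs and a dimension count which recovers the $\tau$-rigid summands from the stable factors. The same count shows that the summand order and the Harder--Narasimhan order are equal for every algebra, which is part of a conjecture of Gorsky and Williams. We also shorten their proof of the whole conjecture for Nakayama algebras.
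\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Maximal green sequences first appeared in Keller's work on quantum dilogarithm identities \cite{Kel11}, as certain sequences of quiver mutations; see \cite{DK20} for a survey. For a finite-dimensional algebra, a maximal green sequence is a finite maximal chain of torsion classes. By $\tau$-tilting theory \cite{AIR14}, it is also a path of mutations of two-term silting complexes. It moreover endows every module with a Harder--Narasimhan filtration \cite{Igu20,Tre18}.

Different sequences often carry the same information. Williams showed that, in linearly oriented type~$A$, suitable equivalence classes of maximal green sequences correspond to triangulations of a three-dimensional cyclic polytope \cite{Wil22}. Gorsky and Williams then studied the equivalence relation for arbitrary algebras \cite{GW23}, and later for polygonal lattices \cite{GW25}. The main purpose of this paper is to give a simpler proof of their central result \cite[Theorem~A]{GW23}. The terms are explained in Section~\ref{sect:back}.

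\begin{customthm}{A}[Theorem~\ref{thm:equiv}, Example~\ref{ex:bricks}]\label{thm:A}
For maximal green sequences $\G$ and $\G'$ of a finite-dimensional algebra over any field, the following are equivalent.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item Deformations across squares take $\G$ to $\G'$.
\item The same exchange pairs occur in $\G$ and in $\G'$.
\item The same indecomposables occur as summands of their two-term silting complexes.
\item The same indecomposables occur as summands of their support $\tau$-tilting modules.
\item Every module has the same set of semistable factors for $\G$ as for $\G'$.
\item Every module has the same multiset of stable factors for $\G$ as for $\G'$.
\end{enumerate}
These conditions imply that $\G$ and $\G'$ have the same bricks, but not conversely.
\end{customthm}

The original proof, which is the only one we know of, has two halves that meet at condition~(1). One half analyses squares through silting complexes. The other analyses them again through extensions of bricks and maximal $\Hom$-orthogonal sequences. Together they use about a dozen auxiliary results. We instead prove the cycle
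\[
(1) \Rightarrow (2) \Rightarrow (5) \Rightarrow (6) \Rightarrow (4) \Rightarrow (3) \Rightarrow (1),
\]
in which the analysis of squares through bricks is not needed at all. Three of the implications require an argument of more than a few lines.
\begin{itemize}
\item For $(2) \Rightarrow (5)$, we write each semistable factor as an explicit subquotient depending only on the exchange pair (Lemma~\ref{lem:formula}).
\item For $(6) \Rightarrow (4)$, we show that an indecomposable module $Z$ occurs in $\G$ exactly when $\dim \Hom_\Lambda(Z,-)$ is additive over stable factors (Proposition~\ref{prop:basis}).
\item For $(3) \Rightarrow (1)$, we construct a ladder of squares (Lemma~\ref{lem:ladder}).
\end{itemize}
The first two steps link silting data to Harder--Narasimhan data without passing through squares, in the spirit of a question in the introduction of \cite{GW23}. The second rests on Auslander's classical theorem that the functions $\dim \Hom_\Lambda(Z,-)$ are linearly independent \cite{Aus82,Bon89}. Related links between torsion submodules, dimensions of $\Hom$ spaces and polytopes can be found in \cite{BKT14,Fei19}. The third step follows the strategy of \cite{GW23}, which is to move one mutation to the front, and only its execution is shorter.

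Gorsky and Williams also define three partial orders on the equivalence classes and conjecture that they are equal. They prove that the deformation order implies the other two \cite[Theorem~B]{GW23}. Our method gives a stronger statement with almost no further work. As far as we know, its first assertion is new.

\begin{customthm}{B}[Theorem~\ref{thm:orders}]\label{thm:B}
For every finite-dimensional algebra, the summand order equals the Harder--Narasimhan order, and the deformation order is contained in both.
\end{customthm}

We do not settle whether the deformation order equals the other two in general. We do give a short proof of the cases established in \cite[Theorem~C]{GW23}.

\begin{customthm}{C}[Theorem~\ref{thm:nak}]\label{thm:C}
For Nakayama algebras, and for algebras with two simple modules, all three orders coincide with reverse inclusion of sets of bricks.
\end{customthm}

\medskip
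\noindent\textbf{Organisation of the paper.} Section~\ref{sect:back} states the standard results that we use. Section~\ref{sect:equiv} contains the whole proof of Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sect:orders} and~\ref{sect:nak}. No result of \cite{GW23} is assumed.

\medskip
\noindent\textbf{Notation.} We fix a finite-dimensional algebra $\Lambda$ over a field $K$, with $n$ simple modules. Modules are finitely generated. Modules and complexes are taken up to isomorphism, and $|X|$ is the number of distinct indecomposable summands of $X$. We write $\Fac M$ and $\Sub M$ for the quotients and the submodules of finite direct sums of copies of $M$, and $\nu$ for the Nakayama functor.

\section{Background}\label{sect:back}

\subsection{Two-term silting}

All complexes are objects of $K^b(\proj\Lambda)$ concentrated in degrees $-1$ and $0$, and silting complexes are basic. Put $\EE(X,Y) := \Hom(X,Y[1])$. A complex $X$ is \emph{presilting} if $\EE(X,X) = 0$, and $X$ and $Y$ are \emph{compatible} if $X \oplus Y$ is presilting. The following facts are stated in \cite{AIR14} for algebraically closed $K$ and are well known to hold over any field; see \cite{DIJ19,DIRRT23}.

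\begin{theorem}[{\cite[2.7, 2.16, 2.34, 3.2, 3.3, 3.8, 3.9]{AIR14}}]\label{thm:air}\leavevmode
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item A basic presilting complex $X$ has $|X| \leqslant n$, with equality if and only if it is silting.\label{air:count}
\item The map $T \mapsto H^0(T)$ is a bijection from silting complexes to basic support $\tau$-tilting modules. The indecomposable summands of $T$ are the minimal projective presentations of those of $H^0(T)$, together with some shifted projectives $P[1]$.\label{air:bij}
\item If $T$ is silting, then $(\Fac H^0(T), \Sub H^{-1}(\nu T))$ is a torsion pair, and we have $\Ext^1_\Lambda(H^0(T), \Fac H^0(T)) = 0$.\label{air:tors}
\item For silting $T$ and $T'$, we have $\EE(T,T') = 0$ if and only if $\Fac H^0(T) \supseteq \Fac H^0(T')$. This defines a partial order $T \geqslant T'$.
\item A basic presilting complex $E$ with $|E| = n-1$ is a summand of exactly two silting complexes, one of which covers the other. All covering relations arise in this way.
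\end{enumerate}
\end{theorem}

A covering relation $E \oplus X > E \oplus Y$ is called a \emph{green mutation} and written $E \oplus X \to E \oplus Y$. Its \emph{exchange pair} is $(X,Y)$. By~\ref{air:count}, a silting complex contains every indecomposable compatible with it. This has two consequences. First, $\EE(Y,X) \neq 0$ for an exchange pair $(X,Y)$. Second,
\begin{equation}\label{eq:convex}
\text{if } T \geqslant U \geqslant T', \text{ then each common summand } Z \text{ of } T \text{ and } T' \text{ is a summand of } U,
\end{equation}
because $\EE(Z,U) = 0 = \EE(U,Z)$.

\subsection{Maximal green sequences}

A \emph{maximal green sequence} $\G$ is a path of green mutations
\[
\Lambda = T_0 \to T_1 \to \dots \to T_r = \Lambda[1].
\]
Let $(X_i,Y_i)$ be the exchange pair of $T_{i-1} \to T_i$, and let $(\T_i,\F_i)$ be the torsion pair of $T_i$. The chains $\modules\Lambda = \T_0 \supset \dots \supset \T_r = 0$ obtained in this way are precisely the finite maximal chains of torsion classes \cite[Theorem~3.1]{DIJ19}, \cite[Proposition~4.9]{BST19}.

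We write $\exch{\G}$ for the set of exchange pairs of $\G$. The sets of indecomposable summands of the complexes $T_i$ and of the modules $H^0(T_i)$ are denoted by $\summ{\G}$ and $\sumt{\G}$. Since every indecomposable shifted projective is a summand of $T_r$, these two sets determine each other by Theorem~\ref{thm:air}\ref{air:bij}, compatibly with inclusion. For a second sequence $\G'$, we add primes to all the notation.

\subsection{Harder--Narasimhan filtrations}

A \emph{brick} is a module $B$ whose endomorphism ring is a division ring. The category $\Filt(B)$ of modules filtered by copies of $B$ is then closed under kernels, cokernels and images \cite[1.2]{Rin76}. For $1 \leqslant i \leqslant r$, there is a unique brick $B_i$ with $\T_{i-1} \cap \F_i = \Filt(B_i)$ \cite{BCZ19,DIRRT23}. In particular,
\begin{equation}\label{eq:sides}
B_j \in \F_i \text{ for } j \leqslant i, \qquad B_j \in \T_i \text{ for } j > i.
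\end{equation}
The set of \emph{bricks of $\G$} is $\bricks{\G} := \{B_1,\dots,B_r\}$.

Let $t_iM$ be the torsion submodule of a module $M$ for $(\T_i,\F_i)$. The \emph{Harder--Narasimhan filtration} of $M$ is
\[
M = t_0M \supseteq t_1M \supseteq \dots \supseteq t_rM = 0, \qquad F_i(M) := t_{i-1}M/t_iM \in \Filt(B_i).
\]
The non-zero $F_i(M)$ are pairwise non-isomorphic by \eqref{eq:sides}. They form the set $\ssf{\G}{M}$ of \emph{semistable factors}. Filtering each $F_i(M)$ by copies of $B_i$ gives the multiset $\stf{\G}{M}$ of \emph{stable factors}. Note that $\stf{\G}{B_i} = \{B_i\}$.

\subsection{Polygons}

Following \cite{HI19,GW23}, a \emph{polygon} is the poset of silting complexes containing a given presilting complex $E$ with $|E| = n-2$. Each element has exactly two neighbours in the polygon. So two distinct paths of green mutations in the polygon with the same endpoints form a cycle, which is a connected component of its Hasse diagram.

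Such a cycle is the whole polygon. Indeed, a polygon is isomorphic to the poset of silting complexes of an algebra with two simples \cite{Jas15,IY18}, and the Hasse diagram of such a poset is connected if it has a finite component \cite[Corollary~2.38]{AIR14}.

We call the two paths the \emph{sides} of the polygon. To \emph{deform} a maximal green sequence across the polygon is to replace one side by the other. The polygon is a \emph{square} if both sides have length two, and is \emph{oriented} if one side has length two and the other is longer.

\section{Equivalence of maximal green sequences}\label{sect:equiv}

We treat the three substantial implications in turn and then assemble the cycle.

\subsection{From exchange pairs to semistable factors}

For a complex $X$ and a module $M$, consider the trace and the reject
\[
\tr_X M := \sum_{f \colon H^0(X) \to M} \im f, \qquad \rej_X M := \bigcap_{g \colon M \to H^{-1}(\nu X)} \ker g.
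\]
As functions of $X$, they turn direct sums into sums and intersections respectively. By Theorem~\ref{thm:air}\ref{air:tors}, we have $\tr_{T_i} M = t_iM = \rej_{T_i} M$.

\begin{lemma}\label{lem:formula}
For every module $M$ and all $1 \leqslant i \leqslant r$, we have
\[
F_i(M) \cong \frac{\tr_{X_i} M}{\tr_{X_i} M \cap \rej_{Y_i} M}.
\]
\end{lemma}
\begin{proof}
Write $T_{i-1} = E \oplus X$ and $T_i = E \oplus Y$, and put $L = t_{i-1}M$ and $L' = t_iM$. Since $E$ is a summand of both complexes,
\[
\tr_E M \subseteq L' \subseteq L \subseteq \rej_E M.
\]
Hence $L = \tr_E M + \tr_X M$ gives $L = L' + \tr_X M$, and $L' = \rej_E M \cap \rej_Y M$ gives $L' = L \cap \rej_Y M$. By the first equality, $L/L' \cong \tr_X M/(\tr_X M \cap L')$. By the second, $\tr_X M \cap L' = \tr_X M \cap \rej_Y M$.
\end{proof}

\subsection{From stable factors to summands}

For a module $Z$, let $h_Z$ be the function $M \mapsto \dim_K \Hom_\Lambda(Z,M)$. We recall Auslander's theorem together with its usual proof.

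\begin{lemma}[\cite{Aus82}]\label{lem:auslander}
The functions $h_Z$, for $Z$ indecomposable, are linearly independent over~$\mathbb{Q}$.
\end{lemma}
\begin{proof}
Given an indecomposable $N$, take a right almost split map $N' \to N$ \cite[Chapter~V]{ARS95}, with kernel $N''$. Then $h_Z(N) - h_Z(N') + h_Z(N'')$ is the dimension of the cokernel of $\Hom_\Lambda(Z,N') \to \Hom_\Lambda(Z,N)$. This is non-zero precisely when $Z \cong N$. So $h_N$ has coefficient zero in any linear relation.
\end{proof}

\begin{definition}
Let $\addf{\G}$ be the vector space of $\mathbb{Q}$-valued functions $f$ on isomorphism classes of modules such that, for all $M$,
\[
f(M) = \sum_{B \in \stf{\G}{M}} f(B).
\]
\end{definition}

\begin{proposition}\label{prop:basis}
The functions $h_Z$ with $Z \in \sumt{\G}$ form a basis of $\addf{\G}$. Hence an indecomposable module $Z$ lies in $\sumt{\G}$ if and only if $h_Z \in \addf{\G}$.
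\end{proposition}
\begin{proof}
Let $Z$ be a summand of $H^0(T_i)$, so that $\Hom_\Lambda(Z,\F_i) = 0$ and $\Ext^1_\Lambda(Z,\T_i) = 0$. Refine the Harder--Narasimhan filtration of a module $M$ into stable factors. Each step is an exact sequence
\[
0 \to L' \to L \to B_j \to 0
\]
in which $L'$ is filtered by bricks $B_k$ with $k \geqslant j$. We apply \eqref{eq:sides}. If $j \leqslant i$, then $\Hom_\Lambda(Z,B_j) = 0$. If $j > i$, then $L' \in \T_i$, and so $\Ext^1_\Lambda(Z,L') = 0$. In both cases $h_Z(L) = h_Z(L') + h_Z(B_j)$. Summing over the steps shows that $h_Z \in \addf{\G}$.

We now count. A function in $\addf{\G}$ is determined by its values on $B_1,\dots,B_r$, so $\dim \addf{\G} \leqslant r$. On the other hand, $H^0(X_i)$ lies in $\T_{i-1}$ but not in $\T_i$, since otherwise all of $H^0(T_{i-1})$ would lie in $\T_i$. Thus $H^0(X_1),\dots,H^0(X_r)$ are $r$ distinct elements of $\sumt{\G}$. Both claims now follow from Lemma~\ref{lem:auslander}.
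\end{proof}

\subsection{From summands to squares}

\begin{lemma}\label{lem:ladder}
Suppose that $\summ{\G} = \summ{\G'}$ and that $T_j = T'_j$ for all $j \leqslant p$, where $T_p \neq \Lambda[1]$. Then $\G$ can be deformed across squares into a maximal green sequence beginning with $T'_0,\dots,T'_{p+1}$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be the exchange pair of $T_p \to T'_{p+1}$, and let $T_q$ be the first complex of $\G$ containing $Y$. Since $\EE(Y,X) \neq 0$, we do not have $T_q \geqslant T_p$. So $q > p$.

Let $p \leqslant j < q$. We claim that every indecomposable summand $Z \neq X$ of $T_j$ is compatible with $Y$. We have $\EE(Z,Y) = 0$ because $T_j \geqslant T_q$. By assumption, $Z$ is a summand of some $T'_k$. We may take $k > p$: if $k \leqslant p$, then $Z$ is a summand of $T_p$ by \eqref{eq:convex}, and hence of $T'_{p+1}$. Now $T'_{p+1} \geqslant T'_k$ gives $\EE(Y,Z) = 0$, which proves the claim.

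As $Y$ is not a summand of $T_j$, it is not compatible with all of $T_j$. Therefore $T_j = E_j \oplus X$ for some $E_j$, and $U_j := E_j \oplus Y$ is silting. The mutation from $T_j$ to $U_j$ is green because $\EE(Y,X) \neq 0$. For $p < j < q$, the complexes $U_{j-1}$ and $U_j$ differ in one summand, and $\EE(U_{j-1},U_j) = 0$ by the claim and the relation $T_{j-1} \geqslant T_j$. We obtain a ladder of squares
\[
\begin{array}{ccccccc}
T_p & \to & T_{p+1} & \to & \cdots & \to & T_{q-1} \\
\downarrow && \downarrow &&&& \downarrow \\
U_p & \to & U_{p+1} & \to & \cdots & \to & U_{q-1}.
\end{array}
\]
Here $U_p = T'_{p+1}$. Also $U_{q-1} = T_q$, since $T_q$ is a mutation of $T_{q-1}$ which contains $Y$ and so does not contain $X$. Thus $\G$ runs along the top and down the right-hand edge. Deforming it across the squares from right to left gives the required sequence.
\end{proof}

\subsection{The cycle of implications}

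\begin{theorem}\label{thm:equiv}
For maximal green sequences $\G$ and $\G'$ of $\Lambda$, the following are equivalent.
\begin{enumerate}[label=\textup{(}\arabic*\textup{)}]
\item Finitely many deformations across squares take $\G$ to $\G'$.
\item $\exch{\G} = \exch{\G'}$.
\item $\summ{\G} = \summ{\G'}$.
\item $\sumt{\G} = \sumt{\G'}$.
\item $\ssf{\G}{M} = \ssf{\G'}{M}$ for all modules $M$.
\item $\stf{\G}{M} = \stf{\G'}{M}$ for all modules $M$.
\end{enumerate}
If they hold, then $\bricks{\G} = \bricks{\G'}$.
\end{theorem}
\begin{proof}
$(1) \Rightarrow (2)$. A square with top $E \oplus X \oplus X'$ has middle terms $E \oplus Y \oplus X'$ and $E \oplus X \oplus Y'$. Here $Y \neq Y'$, as only $Y'$ is compatible with $X$. The bottom is reached from the first by replacing $X'$ and from the second by replacing $X$, so it is $E \oplus Y \oplus Y'$. Both sides therefore have the exchange pairs $(X,Y)$ and $(X',Y')$. They also involve the same summands.

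$(2) \Rightarrow (5)$. This is immediate from Lemma~\ref{lem:formula}.

$(5) \Rightarrow (6)$. Let $B$ be a brick and $0 \neq F \in \Filt(B)$. The images of the endomorphisms of $F$ lie in $\Filt(B)$, and one of them is $B$, via $F \twoheadrightarrow B \hookrightarrow F$. So $F$ determines $B$ as the non-zero image of least dimension. It also determines the multiplicity $\dim F/\dim B$.

$(6) \Rightarrow (4)$. We have $\addf{\G} = \addf{\G'}$, so Proposition~\ref{prop:basis} applies.

$(4) \Rightarrow (3)$. As noted in Section~\ref{sect:back}, $\sumt{\G}$ determines $\summ{\G}$.

$(3) \Rightarrow (1)$. Deformations across squares preserve $\summ{\G}$, so we can apply Lemma~\ref{lem:ladder} for $p = 0,1,\dots,r'-1$ in turn. The result is $\G'$.

Finally, $\bricks{\G}$ is the set of modules which occur as stable factors, so (6) implies that $\bricks{\G} = \bricks{\G'}$.
\end{proof}

We write $[\G]$ for the class of $\G$ under this equivalence relation. The following example, which is taken from \cite{GW23}, completes the proof of Theorem~\ref{thm:A}.

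\begin{example}\label{ex:bricks}
Let $\Lambda$ be the path algebra of type $A_3$ whose indecomposable projectives are a simple module $S_2$ and two modules $P_1$ and $P_3$ of length two. The other indecomposables are the tops $S_1$ and $S_3$ of $P_1$ and $P_3$, and the injective hull $I$ of $S_2$. We have $\tau I = S_2$, $\tau S_3 = P_1$ and $\tau S_1 = P_3$. The support $\tau$-tilting modules
\[
P_1 \oplus S_2 \oplus P_3, \quad P_1 \oplus I \oplus P_3, \quad S_3 \oplus I \oplus P_3, \quad S_3 \oplus P_3, \quad S_3, \quad 0
\]
form a maximal green sequence $\G$. Its torsion classes lose in turn $\{S_2\}$, $\{P_1\}$, $\{I,S_1\}$, $\{P_3\}$ and $\{S_3\}$, and its bricks are $S_2, P_1, S_1, P_3, S_3$. Interchanging the indices $1$ and $3$ gives a sequence $\G'$ with the same set of bricks. However, $S_1$ lies in $\sumt{\G'}$ and not in $\sumt{\G}$.
\end{example}

\section{Partial orders on equivalence classes}\label{sect:orders}

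We recall the three orders of \cite[Section~4]{GW23}. An \emph{increasing elementary polygonal deformation} replaces the long side of an oriented polygon by the short side.

\begin{definition}\leavevmode
\begin{enumerate}
\item The \emph{deformation order}: $[\G] \dleq [\G']$ if $\G'$ is obtained from $\G$ by deformations across squares and increasing elementary polygonal deformations.
\item The \emph{summand order}: $[\G] \sleq [\G']$ if $\summ{\G} \supseteq \summ{\G'}$, that is, if $\sumt{\G} \supseteq \sumt{\G'}$.
\item The \emph{Harder--Narasimhan order}: $[\G] \hleq [\G']$ if, for all modules $M$,
\begin{equation}\label{eq:hn}
\stf{\G'}{M} = \bigsqcup_{B \in \stf{\G}{M}} \stf{\G'}{B}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:orders}
For maximal green sequences $\G$ and $\G'$ of $\Lambda$, we have
\[
[\G] \dleq [\G'] \implies [\G] \sleq [\G'] \iff [\G] \hleq [\G'].
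\]
\end{theorem}
\begin{proof}
On a side of length two, each indecomposable summand of the middle term is a summand of one of the endpoints. So deforming onto such a side creates no new summands, which proves the first implication.

Let $m'_j(M)$ be the multiplicity of $B'_j$ in $\stf{\G'}{M}$. The functions $m'_j$ lie in $\addf{\G'}$ and span it, since $f = \sum_j f(B'_j)\,m'_j$ for $f \in \addf{\G'}$. Condition \eqref{eq:hn} says exactly that every $m'_j$ lies in $\addf{\G}$. It is therefore equivalent to $\addf{\G'} \subseteq \addf{\G}$. By Proposition~\ref{prop:basis}, this is equivalent to $\sumt{\G'} \subseteq \sumt{\G}$.
\end{proof}

\section{Nakayama algebras}\label{sect:nak}

A Nakayama algebra has finitely many indecomposable modules, and all of them are uniserial. In this section we use one further result \cite[Theorem~A.3]{DK20}. The brick sequences of maximal green sequences are precisely the finite sequences of bricks $B_1,\dots,B_r$ which satisfy $\Hom_\Lambda(B_j,B_i) = 0$ for $i < j$ and into which no brick can be inserted without losing this property. Moreover, $\T_i$ is the smallest torsion class containing $B_{i+1},\dots,B_r$.

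The outline of the proof below is that of \cite{GW23}. The saving comes from the next lemma, which replaces the study of extensions of bricks in \cite[Section~5]{GW23}.

\begin{lemma}\label{lem:uniserial}
Suppose that the brick $C$ precedes the brick $B$ in $\G$. Let $N$ be a uniserial brick with a submodule $L \in \Filt(C)$ such that $N/L \in \Filt(B)$. Then $N \in \bricks{\G}$.
\end{lemma}
\begin{proof}
We show that $t_iN$ is $0$ or $N$ for every $i$. This is clear if $B$ and $C$ both lie in $\T_i$ or both lie in $\F_i$. Otherwise $L \in \F_i$ and $N/L \in \T_i$, by \eqref{eq:sides}. Since $N$ is uniserial, either $t_iN \subseteq L$, which forces $t_iN = 0$, or $t_iN \supseteq L$, which forces $N/t_iN = 0$.

Hence $N \in \Filt(B_j)$ for some $j$. The non-zero endomorphism $N \twoheadrightarrow B_j \hookrightarrow N$ is invertible, so $N \cong B_j$.
\end{proof}

\begin{theorem}\label{thm:nak}
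Suppose that $\Lambda$ is a Nakayama algebra or that $n = 2$. Then the conditions $[\G] \dleq [\G']$, $[\G] \sleq [\G']$, $[\G] \hleq [\G']$ and $\bricks{\G} \supseteq \bricks{\G'}$ are equivalent.
\end{theorem}
\begin{proof}
If $[\G] \hleq [\G']$ and $M \in \bricks{\G'}$, then \eqref{eq:hn} shows that $M$ has a single $\G$-stable factor, so $M \in \bricks{\G}$. By Theorem~\ref{thm:orders}, it remains to show that $\bricks{\G} \supseteq \bricks{\G'}$ implies $[\G] \dleq [\G']$. We may assume that $\G \neq \G'$.

First let $n = 2$. Then $\G$ and $\G'$ are the two sides of the polygon given by $E = 0$, so $\F_1 \neq \F'_1$. Since $\F_1 = \Filt(B_1)$ and $\F'_1 = \Filt(B'_1)$ are closed under submodules, $B_1$ and $B'_1$ are the two simple modules. Any other brick of $\G'$ would come after $B_1$ in $\G$ and after $B'_1$ in $\G'$, and so would have no simple quotient. Hence $\G'$ has length two, and $[\G] \dleq [\G']$.

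Now let $\Lambda$ be a Nakayama algebra. By maximality, the brick sequence of $\G'$ is not a subsequence of that of $\G$. So there are consecutive bricks $B = B'_k$ and $C = B'_{k+1}$ such that $C$ precedes $B$ in $\G$. Then $\Hom_\Lambda(B,C) = 0 = \Hom_\Lambda(C,B)$. We can therefore swap $B$ and $C$ in $\G'$, and then insert bricks until we reach a maximal green sequence $\G''$.

By maximality of $\G'$, each inserted brick $N$ lies between $C$ and $B$. Thus $N$ has no quotient $B'_j$ with $j < k$ and no submodule $B'_j$ with $j > k+1$. Its Harder--Narasimhan filtration for $\G'$ therefore consists of a submodule in $\Filt(C)$ with quotient in $\Filt(B)$. By Lemma~\ref{lem:uniserial}, we obtain $\bricks{\G''} \subseteq \bricks{\G}$.

As the inserted bricks are filtered by $B$ and $C$, the sequences $\G''$ and $\G'$ differ only in their paths from $T'_{k-1}$ to $T'_{k+1}$. These two complexes share $n-2$ summands, so by \eqref{eq:convex} the two paths are the sides of a polygon. The side in $\G'$ has length two, whence $[\G''] \dleq [\G']$.

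Either $\G''$ has more bricks than $\G'$, or it has the same bricks and one fewer pair ordered oppositely to $\G$. Since $\bricks{\G}$ is finite, repeating the construction leads to $\G$ after finitely many steps. Thus $[\G] \dleq [\G']$.
\end{proof}

\end{document}
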